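# Correlated adatom noise in thermal equilibrium: $1/f$ behavior at any temperature and from a single patch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective phonon decay of adatoms has been proposed as a source of both reduced electric field noise and $1/f$ noise in ion traps. The existing theory covers only permutation-symmetric states, and its $1/f$ law requires low temperature and an assumed distribution of patch sizes. Here we treat $N$ anharmonic $M$-level adatoms at arbitrary positions, with coherent exchange, in the full thermal state. We map their noise onto an $N\times N$ matrix problem with proven error bounds. The $1/f$ law of superradiant patches then holds at every temperature, with an amplitude in closed form. The $1/N$ size distribution that it needs is the equilibrium distribution of an ideal gas of loop-free planar aggregates. At low temperature no distribution is needed at all: one ring of adatoms produces $1/f$ noise over a band exponentially wide in $N$. We also prove that, in equilibrium, collective decay never lowers the white noise.

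## 1. Introduction

Electric field noise from electrode surfaces heats trapped ions and limits the fidelity of their gates [1,2]. It often has a spectrum close to $1/f$, and it drops sharply when the electrodes are cleaned [3]. Adsorbed atoms are therefore a leading candidate for its source.

An adatom has a fluctuating dipole because phonons drive transitions between its vibrational levels. Independent adatoms give a spectrum that is white below the transition rate $\Gamma_0$ and falls as $1/f^2$ at high frequency, with only a narrow crossover [4,5]. A wide $1/f$ band is usually obtained by postulating a distribution of rates [6]. Molecular dynamics has shown that activated motion of adsorbate clusters can supply such rates [7].

Lloyd, Walther and Sadeghpour [8] proposed a different mechanism, based on superradiance [9]. For a small patch in its permutation-symmetric states, they wrote the noise as a sum of $\binom{N+M-1}{N}-1$ Lorentzians. To first order in the Boltzmann factor they found a white noise proportional to $1/N$. They also found $1/f$ noise for $\Gamma_0\ll\omega\ll N_{\max}\Gamma_0$, provided that patches of size $N\le N_{\max}$ occur with weight $1/N$. On numerical grounds they suggested that this law may survive at higher temperature. They left spatial dependence and non-symmetric states open.

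In this work, we address these questions within the same master equation.

- We map the many-body noise onto a one-body problem for arbitrary positions, exchange and temperature, with error bounds [Eqs. (14)–(16)].
- We prove the $1/f$ law at every temperature [Eq. (19)] and obtain the $1/N$ weight from an equilibrium model [Eq. (20)].
- We show that a single ring gives $1/f$ noise over a band exponentially wide in $N$ and reaching far below $\Gamma_0$ [Eqs. (23) and (24)].
- We show that the suppression of white noise belongs to the symmetric state and is absent in equilibrium [Eqs. (7) and (17)].

Several ingredients are known. Collective baths can hold an ensemble away from its thermal state [10]. Bosonic descriptions of collective fluctuations are standard, and have been justified for mean-field models as $N\to\infty$ [11]. We use the gradient form of detailed-balance dissipators [12] and resolvent methods from classical Markov processes [13]. The decay rates of rings and their exponential smallness were found in quantum optics [14–16]. The enumeration of planar aggregates is due to Brydges and Imbrie [17].

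## 2. Many-adatom master equation in thermal equilibrium

We start from the master equation of [8] before its long-wavelength approximation. Each adatom has $M$ levels of increasing energy, with dipole moments $d_\mu$ and Boltzmann probabilities $p_\mu$ at temperature $0<T<\infty$. For a transition $\alpha=(\mu,\nu)$ with $\mu<\nu$ and frequency $\omega_\alpha$, let $b_n^\alpha=|\mu\rangle\langle\nu|_n$ and

$$
\tau_\alpha=e^{-\beta\omega_\alpha},\qquad \bar n_\alpha=\frac{\tau_\alpha}{1-\tau_\alpha},\qquad w_\alpha=p_\mu-p_\nu,\qquad \Delta_\alpha=d_\nu-d_\mu ,
$$

where $\beta=\hbar/k_BT$. We omit $\alpha$ when it is clear. Observables evolve under $\mathcal L=i[H,\cdot\,]+\mathcal D$, with $H=\sum_\alpha\sum_{mn}\Omega_{mn}b_m^\dagger b_n$ and

$$
\mathcal DX=\sum_\alpha(\bar n+1)\sum_{mn}\Gamma_{mn}\Big[b_m^\dagger Xb_n-\tfrac12\{b_m^\dagger b_n,X\}+\tau\big(b_mXb_n^\dagger-\tfrac12\{b_mb_n^\dagger,X\}\big)\Big].\tag{1}
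$$

The decay matrices $\Gamma^\alpha\ge0$ and exchange matrices $\Omega^\alpha$ are real and symmetric, with constant diagonals. We write $\Gamma^\alpha_{nn}=\Gamma_0^\alpha$ and $\Gamma_0=\max_\alpha\Gamma_0^\alpha$. Nothing else about them is used in Section 3. For an isotropic substrate,

$$
\Gamma^\alpha_{mn}=\Gamma_0^\alpha\int e^{i\mathbf q\cdot(\mathbf r_m-\mathbf r_n)}\,d\sigma_\alpha(\mathbf q),\tag{2}
$$

where $\sigma_\alpha$ is an isotropic probability distribution of in-plane phonon wavevectors, $q\le k_\alpha$. A three-dimensional bath with one sound speed gives the *scalar kernel* $\sin(kr)/kr$.

We call the exchange *proportional* if $\Omega^\alpha=\kappa_\alpha\Gamma^\alpha$. This includes the purely dissipative model. It also includes the *ideal patch* of [8], in which each of these matrices has all its entries equal. Near-field exchange, which grows as $1/r$, is not proportional.

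Averages are taken in the product Gibbs state $\rho$, and $\langle X,Y\rangle=\langle X^\dagger Y\rangle$. We work with operators that commute with all level populations $P_\mu=\sum_n|\mu\rangle\langle\mu|_n$. This space contains the dipole and is preserved by $\mathcal L$. The bare adatom Hamiltonian acts trivially on it.

Since $b\rho=\tau\rho b$, the maps $\partial_nX=[b_n,X]$ and $\bar\partial_nX=[b_n^\dagger,X]$ have adjoints

$$
\partial_n^\dagger V=b_n^\dagger V-\tau Vb_n^\dagger,\qquad \bar\partial_n^\dagger V=b_nV-\tau^{-1}Vb_n .
$$

Multiplying out gives

$$
-\mathcal L=\sum_\alpha(\bar n+1)\sum_{mn}\big(G^\dagger_{mn}\,\partial_m^\dagger\partial_n+\tau\,G_{mn}\,\bar\partial_m^\dagger\bar\partial_n\big),\qquad G=\tfrac12\Gamma+i\Omega .\tag{3}
$$

The $\Gamma$ terms reproduce Eq. (1) directly. The $\Omega$ terms reproduce the commutator with $H$ because $(\bar n+1)(1-\tau)=1$. They also give a commutator with $\sum_n[b_n,b_n^\dagger]$, which vanishes on our space.

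For families of operators $u=(u_n^\alpha,\bar u_n^\alpha)$, such as $\nabla X=(\partial_n^\alpha X,\bar\partial_n^\alpha X)$, define

$$
B(u,v)=\sum_\alpha(\bar n+1)\sum_{mn}\big(G^\dagger_{mn}\langle u_m,v_n\rangle+\tau G_{mn}\langle\bar u_m,\bar v_n\rangle\big),\qquad \langle X,\nabla^*v\rangle=B(\nabla X,v).\tag{4}
$$

Then $\mathcal L=-\nabla^*\nabla$. The dissipator is self-adjoint, and $\mathcal L^\dagger$ is obtained by reversing $\Omega$. The form $\mathcal E(X)=-\langle X,\mathcal DX\rangle=\mathrm{Re}\,B(\nabla X,\nabla X)$ is nonnegative.

Equation (3) shows that $\rho$ is stationary. For the scalar kernel and distinct positions, $\Gamma^\alpha$ is positive definite, because distinct plane waves are linearly independent on a disc. If the coupled transitions connect all levels, the jump operators then span a self-adjoint space with trivial commutant. By Spohn's theorem [18], every initial state then relaxes to $\rho$. Thus $\rho$ is the steady state of such a patch however small the patch is.

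We need one general estimate. For $\mathrm{Re}\,z>0$ let $\mathcal R=(z-\mathcal L)^{-1}$ and

$$
\|X\|_z^2=\mathrm{Re}\,z\,\|X\|^2+\mathcal E(X),\qquad \|r\|_*=\sup_X|\langle X,r\rangle|/\|X\|_z .
$$

Then $\|\mathcal Rr\|_z^2=\mathrm{Re}\langle\mathcal Rr,r\rangle\le\|\mathcal Rr\|_z\|r\|_*$, and hence

$$
|\langle r',\mathcal Rr\rangle|\le\|r'\|_*\|r\|_* .\tag{5}
$$

## 3. Noise spectrum of adatoms at arbitrary positions

Let $\hat d$ be the dipole $\sum_\mu d_\mu P_\mu$ minus its mean. By the quantum regression theorem its spectrum is $S(\omega)=2\,\mathrm{Re}\,F(-i\omega+0)$, where $F(z)=\langle\hat d,\mathcal R\hat d\rangle$. For real $s>0$,

$$
F(s)=\int\frac{d\omega}{2\pi}\frac{s\,S(\omega)}{s^2+\omega^2},\qquad \|\hat d\|^2-sF(s)=\int\frac{d\omega}{2\pi}\frac{\omega^2S(\omega)}{s^2+\omega^2}.\tag{6}
$$

The first quantity measures the noise below $s$, and the white noise is $S(0)=2F(0^+)$, possibly infinite. The second is the noise power above $s$. In what follows, $C$ and $c$ are positive constants. They may depend on the single-adatom parameters, on $T$ and on the $\kappa_\alpha$, but never on $N$, the positions or the frequency.

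*Comparison with independent adatoms:* Let $F_{\rm ind}$ be the value of $F$ with all off-diagonal couplings deleted, and $F_{\rm dis}$ its value with only the exchange deleted. Put $Y=\mathcal R\hat d$ at $z=s$. Then $F(s)=\|Y\|_s^2\le\|\hat d\|_*^2=F_{\rm dis}(s)$.

Let $g$ be the corresponding solution for independent adatoms. It is a linear combination of the $P_\mu$, so $[H,g]=0$ and $\partial_ng\propto b_n$. Since $\langle b_m^\dagger b_n\rangle=0$ for $m\ne n$, the value of $\mathcal E(g)$ does not depend on the off-diagonal couplings. Therefore $\|g\|_s^2=\langle g,\hat d\rangle=F_{\rm ind}(s)$. We also have $\langle g,\hat d\rangle=\langle g,(s-\mathcal D)Y\rangle\le\|g\|_s\|Y\|_s$. We conclude that, for all positions, exchange couplings and temperatures,

$$
\boxed{F_{\rm ind}(s)\le F(s)\le F_{\rm dis}(s)\qquad(s>0).}\tag{7}
$$

*Mapping at any temperature:* For each transition, define $N\times N$ matrices $K(z)$ and $W(z)$ by

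$$
zK+w\,(G^\dagger K+KG)=1,\qquad W=1-zK=\int_0^\infty e^{-zt}\Phi(t)\,dt ,\tag{8}
$$

where $\Phi(t)=-\frac{d}{dt}\big(e^{-twG^\dagger}e^{-twG}\big)$. We have $\Phi\ge0$ and $\int_0^\infty\Phi\,dt\le1$. The quantity $\mathcal N(s)=\sum_\alpha\mathrm{Tr}\,W^\alpha(s)$ counts the modes that decay faster than $s$.

We construct an approximation to $\mathcal R\hat d$ and estimate its residual. Let $\mathbf b[K]$ be the family with components $u_n=\Delta\sum_kK_{nk}b_k$ and $\bar u_n=-\Delta\sum_kb_k^\dagger K_{kn}$, so that $\nabla\hat d=\mathbf b[1]$. Put

$$
Q_{mk}=(\bar n+1)\,\partial_m^\dagger b_k=-\bar n\,\bar\partial_k^\dagger b_m^\dagger .
$$

This equals $b_m^\dagger b_k$ for $m\neq k$, and is diagonal in the levels for $m=k$. Equations (4) and (8) give

$$
X\equiv\nabla^*\mathbf b[K]=\sum_\alpha\frac{\Delta}{w}\sum_{mk}W_{mk}Q_{mk}.\tag{9}
$$

Call an operator *centered* on a set of sites if it acts only on them and its thermal average over any one of them vanishes. Operators centered on different sets are orthogonal. In $\nabla X$, separate each single-site commutator into its mean and a centered part. The only nonzero mean is $\langle[b^\alpha,b^{\alpha\dagger}]\rangle=w_\alpha$. Hence $\nabla X=\mathbf b[W]+e$, with

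$$
e_n=c_nb_n+\sum_{k\ne n}e_{nk},\qquad \bar e_n=-c_nb_n^\dagger+\sum_{k\ne n}\bar e_{nk}.\tag{10}
$$

Here $|c_n|\le C\sum_\alpha|W^\alpha_{nn}|$. The operators $e_{nk}$ and $\bar e_{nk}$ are centered on $\{n,k\}$, with norms at most $C\sum_\alpha(|W^\alpha_{nk}|+|W^\alpha_{kn}|)$.

The trial solution $Y=(\hat d-X)/z$ has $\nabla Y=\mathbf b[K]-e/z$. It therefore satisfies $(z-\mathcal L)Y=\hat d-\nabla^*e/z$. A prime will denote the same construction for the adjoint problem, with $\bar z$ and $-\Omega$. In particular, $K'$ is the entrywise complex conjugate of $K$. Using both trial solutions, we obtain the identity

$$
F=\langle\hat d,Y\rangle+\frac{B(\mathbf b[K'],e)}{z}-\frac{B(e',e)}{z^2}+\frac{\langle\nabla^{*\prime}e',\mathcal R\nabla^*e\rangle}{z^2}.\tag{11}
$$

Since $\langle\hat d,Q_{mk}\rangle=(\bar n+1)\Delta\,p_\nu\,\delta_{mk}$ and $p_\nu/w=\bar n$, the first term is

$$
F_0(z)=\frac1z\Big[\|\hat d\|^2-\sum_\alpha\Delta_\alpha^2\,\bar n_\alpha(\bar n_\alpha+1)\,\mathrm{Tr}\,W^\alpha(z)\Big].\tag{12}
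$$

Only the single-site parts of Eq. (10) contribute to the second term:

$$
B(\mathbf b[K'],e)=\sum_{\alpha,n}(\bar n+1)\Delta\,p_\nu\,c_n\,(G^\dagger K+KG)_{nn}=\sum_{\alpha,n}\bar n(\bar n+1)\Delta\,c_nW_{nn}.
$$

In the third term, $\langle e'_m,e_n\rangle=\langle e'_{mn},e_{nm}\rangle$ for $m\ne n$. So $|B(e',e)|\le CG_{\max}\|W\|_2^2$, where $G_{\max}=\max|G^\alpha_{mn}|$ and $\|W\|_2^2=\sum_{\alpha,m,n}|W^\alpha_{mn}|^2$. Applying Eq. (5) to the last term gives

$$
|F-F_0|\le\frac{C}{|z|}\sum_{\alpha,n}|W^\alpha_{nn}|^2+\frac{CG_{\max}\|W\|_2^2+\|\nabla^*e\|_*\|\nabla^{*\prime}e'\|_*}{|z|^2}.\tag{13}
$$

Consider first arbitrary exchange. Let $\eta=\mathrm{Re}\,z$ and $\varepsilon^2=\max_{\alpha,n}\sum_m|G^\alpha_{mn}|^2$.

The thermal average of $\partial_m^\dagger V$ over site $m$ vanishes for every $V$, and likewise for $\bar\partial_m^\dagger V$. Thus $\partial_m^\dagger e_{nk}$ is centered on $\{m,n,k\}$, also when indices coincide (with $e_{nn}=c_nb_n$). At most six ordered triples give the same set. Orthogonality therefore gives $\|\nabla^*e\|_*^2\le\|\nabla^*e\|^2/\eta\le C\varepsilon^2\|W\|_2^2/\eta$.

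Positivity of $\Phi$ gives $\|W(z)\|_2^2\le\|W(\eta)\|_2^2\le\mathcal N(\eta)$ and $|W_{nn}(z)|\le W_{nn}(\eta)$. The contraction $e^{-twG}$ moves the $n$th basis vector by at most $t\varepsilon$. Hence $\int_0^t\Phi_{nn}\,dt'\le2t\varepsilon$, and $W_{nn}(\eta)\le2\varepsilon/\eta$. Equation (13) becomes

$$
\boxed{|F(z)-F_0(z)|\le C\,\frac{\mathcal N(\eta)}{|z|}\Big(\frac{\varepsilon}{\eta}+\frac{\varepsilon^2}{\eta^2}\Big).}\tag{14}
$$

For $s\geq\varepsilon$, the noise power above $s$ is thus $\sum_\alpha\Delta^2\bar n(\bar n+1)\mathrm{Tr}\,W(s)$, with error $O(\mathcal N\varepsilon/s)$. For adatoms spread evenly over a patch of fixed size, with $1/r$ exchange, $\varepsilon=O(\Gamma_0\sqrt{N\ln N})$. This is far below the superradiant scale $N\Gamma_0$.

For proportional exchange the estimate is sharper, and extends to the real frequency axis. Now $W=w\Gamma(z+w\Gamma)^{-1}$ and $G_{\max}\le C\Gamma_0$. From the eigenvalues of this normal matrix,

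$$
|W_{nn}|\le\Gamma_0/|z|,\qquad \sum_{\alpha,n}|W^\alpha_{nn}|\le\sqrt2\,\mathcal N(|z|),\qquad \|W\|_2^2\le\sqrt2\,\mathcal N(|z|).
$$

Because $G\propto\Gamma$, the Cauchy–Schwarz inequality gives $|B(u,v)|^2\le C\,\mathrm{Re}B(u,u)\,\mathrm{Re}B(v,v)$. It follows that $\|\nabla^*e\|_*^2\le C\,\mathrm{Re}B(e,e)\le C\Gamma_0\|W\|_2^2$, uniformly in $\eta$. Letting $z\to-i\omega$ with $\omega>0$, we find

$$
\boxed{S(\omega)=\sum_\alpha\Delta_\alpha^2\,\bar n_\alpha(\bar n_\alpha+1)\sum_{j=1}^N\frac{2\gamma_j^\alpha}{(\gamma_j^\alpha)^2+\omega^2}+O\!\Big(\frac{\Gamma_0\,\mathcal N(\omega)}{\omega^2}\Big),}\tag{15}
$$

where the $\gamma_j^\alpha$ are the eigenvalues of $w_\alpha\Gamma^\alpha$. Each eigenmode of each decay matrix acts as one fluctuator, with a weight independent of the geometry.

*Mapping at low temperature:* We now allow arbitrary exchange and seek a bound that remains useful for $\omega\ll\Gamma_0$. Let $\mathcal T=\tau_{12}$ and assume $N\mathcal T\le1/2$. Define

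$$
\Delta_*=\max_\alpha|\Delta_\alpha|,\qquad\Gamma_*=\sum_\alpha(\bar n_\alpha+1)\Gamma_0^\alpha,\qquad\omega_T=N(MN\mathcal T+\tau_{23})\,\Gamma_* ,
$$

with $\tau_{23}=0$ if $M=2$. Let $K$ and $W$ be given by Eq. (8) with $wG$ replaced by $G_1=\tilde\Gamma/2+i\Omega^{12}$, where $\tilde\Gamma=(\bar n_{12}+1)\Gamma^{12}$.

The properties of $\Phi$ imply $\|W\|_{\rm op}\le1$. Equation (8) gives $\mathrm{Tr}\,\tilde\Gamma K=\mathrm{Tr}\,W$ and $zW=\tilde\Gamma-G_1^\dagger W-WG_1$. Hence $|\mathrm{Tr}\,W|\le\min(N,2N\Gamma_*/|z|)$.

Let $\Pi_0$ project on the ground state. Let $\Pi_1$ project on the states with one adatom in level 2 and all others in level 1, and let $\Pi_2=1-\Pi_0-\Pi_1$. Moving an operator through $\rho$ puts the form $\mathcal E$ in the shape

$$
\mathcal E(Z)=\tfrac12\sum_\alpha(\bar n+1)\sum_{mn}\Gamma_{mn}\big\langle(\partial_mZ)^\dagger\partial_nZ+(\partial_mZ^\dagger)^\dagger\partial_nZ^\dagger\big\rangle .
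$$

Inserting $\Pi_1$ or $\Pi_2$ in the average splits it into two nonnegative forms, $\mathcal E=\mathcal E_1+\mathcal E_2$. The ground state contributes nothing. Correspondingly $\mathcal D=\mathcal D_1+\mathcal D_2$.

The generator $\mathcal L_1=i[H,\cdot\,]+\mathcal D_1$ is solvable. Suppose that $Z$ has the value $y$ on the ground state and the matrix $y+\Lambda$ on the range of $\Pi_1$. The corresponding blocks of $\mathcal L_1Z$ are $\mathcal T\,\mathrm{Tr}\,\tilde\Gamma\Lambda$ and $-G_1^\dagger\Lambda-\Lambda G_1$. On the remaining states $\mathcal L_1Z=i[H,Z]$.

We now measure $\hat d$ from its ground-state value, which does not affect $S(\omega)$ for $\omega\ne0$. Substitution shows that $(z-\mathcal L_1)Y_1=\hat d$ is solved by

$$
zY_1=\hat d+U,\qquad U=(\Delta_{12}-\tilde\Delta)\Pi_0-\tilde\Delta\,W\Pi_1,\qquad\tilde\Delta=\frac{\Delta_{12}}{1+\mathcal T\,\mathrm{Tr}\,W}.
$$

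Here $\|U\|_{\rm op}\le2\Delta_*$. Since $U\Pi_2=0$, we have $\partial_n^\alpha(zY_1)\Pi_2=(\Delta_\alpha-U)b_n^\alpha\Pi_2$. Also, $\rho\Pi_2$ is diagonal in the product basis, so $\langle\Pi_2b_m^\dagger b_n\rangle=0$ for $m\neq n$. Therefore

$$
\mathcal E_2(zY_1)\le9\Delta_*^2\sum_\alpha(\bar n+1)\Gamma_0^\alpha\langle\Pi_2P_\nu\rangle\le9\Delta_*^2\,\mathcal T\omega_T .
$$

The last step uses $\langle\Pi_2P_2\rangle=Np_2(1-p_1^{N-1})\le MN^2\mathcal T^2$, and $\langle P_\nu\rangle\le N\mathcal T\tau_{23}$ for $\nu\ge3$. The adjoint solution $Y_1'$ obeys the same bound.

The resolvent identity gives

$$
F-\langle\hat d,Y_1\rangle=\langle Y_1',\mathcal D_2Y_1\rangle+\langle\mathcal D_2Y_1',\mathcal R\mathcal D_2Y_1\rangle .
$$

Since $\mathcal E_2\le\mathcal E$, we have $\|\mathcal D_2Z\|_*^2\le\mathcal E_2(Z)$. By Cauchy–Schwarz and Eq. (5), each term on the right is at most $9\Delta_*^2\mathcal T\omega_T/|z|^2$ in modulus.

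Finally, $z\langle\hat d,Y_1\rangle=\|\hat d\|^2-p_1^N\mathcal T\Delta_{12}\tilde\Delta\,\mathrm{Tr}\,W$. The factor $p_1^N/(1+\mathcal T\,\mathrm{Tr}\,W)$ differs from one by at most $2MN\mathcal T$. Replacing it by one changes $\langle\hat d,Y_1\rangle$ by at most $4\Delta_*^2\mathcal T\omega_T/|z|^2$. Taking twice the real part at $z\to-i\omega$, we obtain

$$
\boxed{\big|S(\omega)-2\mathcal T\Delta_{12}^2\,\mathrm{Re}\,\mathrm{Tr}\,K(-i\omega)\big|\le44\,\Delta_*^2\,\mathcal T\,\frac{\omega_T}{\omega^2}.}\tag{16}
$$

This holds at every nonzero frequency, however strong the exchange.

## 4. Discussion of the correlated noise

*Superradiance and white noise:* Equation (7) implies that the equilibrium white noise of $N$ coupled adatoms is at least $N$ times that of one adatom. The $1/N$ law of [8] is correct for the symmetric state. The thermal state, however, also populates subradiant states, and these relax slowly.

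For proportional exchange the enhancement is large. Take $g=\hat d-X$, with $X$ from Eq. (9) at $z=\Gamma_0$, and write $\mathcal N_0=\mathcal N(\Gamma_0)$. Equation (12) gives $\langle g,\hat d\rangle\ge\|\hat d\|^2-C\mathcal N_0$. We have $\nabla g=z\mathbf b[K]-e$ and $z^2\,\mathrm{Tr}\,\Gamma K^2\le z\,\mathrm{Tr}\,W/w$, so $\mathcal E(g)\le C\Gamma_0\mathcal N_0$. Moreover,

$$
|\langle g,\hat d\rangle|=|\langle g,(s-\mathcal L)\mathcal R(s)\hat d\rangle|\le C\|g\|_sF(s)^{1/2}.
$$

If the $d_\mu$ are not all equal, then $\|\hat d\|^2\propto N$. Letting $s\to0$ gives $S(0)\ge cN^2/(\Gamma_0\mathcal N_0)$ whenever $\mathcal N_0\le cN$.

Suppose the adatoms lie in a disc of fixed radius $R$. Expand the plane waves of Eq. (2) in polynomials of degree less than $\ell$. The eigenvalues of $\Gamma^\alpha$ beyond the first $\ell(\ell+1)/2$ then sum to at most $N\Gamma_0[(k_\alpha R)^\ell/\ell!]^2$. Choosing $\ell=\lceil\ln N\rceil$ gives $\mathcal N_0=O(\ln^2N)$. For large $N$ and any arrangement within the disc,

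$$
S(0)\ge\frac{c\,N^2}{\Gamma_0\ln^2N}.\tag{17}
$$

*$1/f$ noise at any temperature:* In an ideal patch, each $\Gamma^\alpha$ has at most one nonzero eigenvalue. With $\gamma_\alpha=w_\alpha\Gamma_0^\alpha$, Eq. (15) reads

$$
S_N(\omega)=\sum_\alpha\Delta_\alpha^2\,\bar n_\alpha(\bar n_\alpha+1)\frac{2N\gamma_\alpha}{N^2\gamma_\alpha^2+\omega^2}+O\!\Big(\frac{\Gamma_0}{\omega^2}\Big),\tag{18}
$$

uniformly in $N$. At most $M(M-1)/2$ Lorentzians remain.

As in [8], we add independent patches with weight $1/N$ up to $N_{\max}$. Comparison with an integral gives

$$
\sum_{N=1}^{N_{\max}}\frac{2\gamma}{N^2\gamma^2+\omega^2}=\frac\pi\omega\Big[1+O\Big(\frac\gamma\omega\Big)+O\Big(\frac{\omega}{N_{\max}\gamma}\Big)\Big].
$$

The remainders of Eq. (18) sum to $O(\Gamma_0\ln N_{\max}/\omega^2)$. At every fixed temperature, and for $\Gamma_0\ln N_{\max}\ll\omega\ll N_{\max}\Gamma_0$, we obtain

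$$
\boxed{S_{\rm tot}(\omega)=\frac{A(T)+o(1)}{\omega},\qquad A(T)=\frac\pi4\sum_{\alpha:\,\Gamma_0^\alpha>0}\frac{\Delta_\alpha^2}{\sinh^2(\beta\omega_\alpha/2)}.}\tag{19}
$$

The amplitude does not depend on the values of the transition rates or of the exchange. At low temperature it reduces to $\pi\Delta_{12}^2\mathcal T$, in agreement with [8]. At high temperature it grows as $T^2$.

The law also holds in the symmetric state of [8]. There the occupations $m_\nu$ with $\nu\ge2$ are independent geometric variables of mean $\bar n_{1\nu}$, conditioned on $\sum_{\nu\ge2}m_\nu\le N$. Their moments are bounded and converge exponentially fast in $N$. The rates for $\nu\to\mu$ and $\mu\to\nu$ are $\Gamma_0^\alpha(\bar n+1)m_\nu(m_\mu+1)$ and $\Gamma_0^\alpha\bar n\,m_\mu(m_\nu+1)$. Eliminating $m_1$ gives

$$
\mathcal Lm_\nu=-N\Gamma_0^{1\nu}(m_\nu-\bar n_{1\nu})+R_\nu ,
$$

where $R_\nu$ is a quadratic polynomial in $m_2,\dots,m_M$ that does not depend on $N$.

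For $\hat d=\sum_\nu\Delta_{1\nu}(m_\nu-\bar n_{1\nu})$, the trial solution $\sum_\nu\Delta_{1\nu}(m_\nu-\bar n_{1\nu})/(z+N\Gamma_0^{1\nu})$ has a residual of norm $O(\Gamma_0/|z|)$. The process is reversible, so $\|\mathcal R\|\le1/|z|$. Equations (18) and (19) follow, with only the transitions $\alpha=(1,\nu)$ retained and $\gamma_\alpha=\Gamma_0^{1\nu}$. This proves the extension to higher temperature suggested in [8].

*Origin of the patch distribution:* The weight $1/N$ follows from a simple equilibrium model. Let the adatoms be hard discs that bind on contact into loop-free aggregates, with weight $v$ per bond and per radian. Let the aggregates form an ideal mixture at activity $\zeta$.

Brydges and Imbrie proved that the connected, non-overlapping configurations of $N$ labeled discs, with one disc fixed, have volume $(N-1)!\,(2\pi)^{N-1}$ in the bond angles [17,19]. The number of $N$-atom aggregates per unit area is therefore

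$$
D(N)=\frac{\zeta^Nv^{N-1}}{N!}(N-1)!\,(2\pi)^{N-1}=\frac{1}{2\pi v}\,\frac{x^N}{N},\qquad x=2\pi v\zeta .\tag{20}
$$

The coverage $\theta=\sum_NND(N)$ fixes $x=N_*/(1+N_*)$, with $N_*=2\pi v\theta$. The exponent is exactly $-1$ at every coverage, and only the cutoff changes.

We have $0\le1-x^N\le\min(1,N/N_*)$ and $\sum_Nx^N/N=\ln(1+N_*)$. If the aggregates act as independent ideal patches, Eq. (19) therefore holds with $N_*$ in place of $N_{\max}$ and an overall factor $1/(2\pi v)$. Compact islands obey other statistics and are not covered by this model.

*$1/f$ noise from a single patch:* Place $N$ adatoms evenly on a circle of radius $R$, with spacing $a=2\pi R/N$. Let the exchange be any function of distance, and write $k=k_{12}=2\pi/\lambda$. Both $\tilde\Gamma$ and $\Omega^{12}$ are circulant, so they commute and $K=(z+\tilde\Gamma)^{-1}$.

Denote the leading term of Eq. (16) by $S_0$. The addition theorem for Bessel functions gives the known form of the rates [16], and

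$$
\frac{\omega S_0(\omega)}{\mathcal T\Delta_{12}^2}=\sum_{j\bmod N}\mathrm{sech}\ln\frac{\gamma_j}{\omega},\qquad\gamma_j=\gamma_*\sum_{l\in\mathbb Z}a_{|j+lN|},\qquad a_j=\int J_j(qR)^2\,d\sigma_{12}.\tag{21}
$$

Here $\gamma_*=(\bar n_{12}+1)N\Gamma_0^{12}$.

Let $j_0=\lceil2kR\rceil$ and $j_1=\lfloor N/2\rfloor$, and assume $j_0<j_1$. For $j\ge j_0$ and $0<x\le kR$, the ratio $h_j=J_{j+1}(x)/J_j(x)$ lies in $(0,1)$ and obeys $h_j=x/(2j+2-xh_{j+1})$ [20]. Consequently

$$
\frac{x}{2j+2}\le h_j\le\frac{x}{2j+2-x}\le\frac13 .
$$

The upper bound gives $a_{j+1}\le a_j/9$. For $j_0\le j\le j_1$, each index in the sum over $l$ is at least $j$ and occurs at most twice. Hence $a_j\le\gamma_j/\gamma_*\le\frac94a_j$.

Both $q^2$ and $J_j(qR)^2$ increase with $q$ in this range. Chebyshev's integral inequality and the lower bound on $h_j$ then give $a_{j+1}\ge(\bar qR/N)^2a_j$ for $j_0\le j<j_1$, where $\bar q^2=\int q^2d\sigma_{12}$. Together,

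$$
\chi^2\le\frac{\gamma_{j+1}}{\gamma_j}\le\frac14\qquad(j_0\le j<j_1),\qquad\chi=\frac{2\bar q}{3k}\,\frac a\lambda .\tag{22}
$$

The rates thus have bounded spacing on a logarithmic scale.

For $\gamma_{j_1}\le\omega\le\gamma_{j_0}$, some rate lies within a factor $1/\chi$ of $\omega$, so the sum in Eq. (21) is at least $\chi$. The modes with $j_0\le|j|\le j_1$ contribute at most $2(1+\pi/\ln4)<6.6$. Each of the other $2j_0-1$ modes contributes at most one. On this whole band, and for any isotropic substrate, the sum lies between $\chi$ and $2j_0+6$.

For the scalar kernel the upper bound can be made independent of $N$. Its radial distribution is $q\,dq/(k\sqrt{k^2-q^2})\ge q\,dq/k^2$. Also $\bar q^2=2k^2/3$, so $\chi>a/2\lambda$. We use the identity [20]

$$
\int_0^{x}tJ_j(t)^2dt=2\sum_{i=j+1,\,j+3,\dots}i\,J_i(x)^2 .
$$

For $0\le j<j_0$, keep only the term with $i=j_0$ or $i=j_0+1$. This gives $a_j\ge2j_0a_{j_0+1}/(kR)^2\ge8a_{j_0+1}/j_0$, and hence $\gamma_j\ge3\gamma_{j_0+1}/j_0$. When $\omega\le\gamma_{j_0+1}/j_0^2$, these modes together contribute at most $4/3$. We arrive at

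$$
\boxed{\frac{a}{2\lambda}\,\frac{\mathcal T\Delta_{12}^2}{\omega}\le S_0(\omega)\le8\,\frac{\mathcal T\Delta_{12}^2}{\omega}\qquad\text{for}\quad\omega_-=\gamma_{j_1}\le\omega\le\omega_+=\frac{\gamma_{j_0+1}}{j_0^2}.}\tag{23}
$$

Since $kR=Na/\lambda$, Eq. (22) gives

$$
\frac{\omega_+}{\omega_-}\ge\frac{4^{\,j_1-j_0-1}}{j_0^2}\ge\frac{2^{\,N(1-4a/\lambda)-5}}{j_0^2}.\tag{24}
$$

For any fixed spacing $a<\lambda/4$, the spectrum is $1/f$ within constants independent of $N$, over an exponentially wide band. By Eq. (16), the full anharmonic spectrum obeys Eq. (23) within a further factor of two wherever

$$
\omega\ge176\,(\lambda/a)(\Delta_*/\Delta_{12})^2\,\omega_T .
$$

This thermal cutoff vanishes exponentially as $T\to0$. Contributions from independent rings add, so any mixture of rings is $1/f$ where their bands overlap.

*Operating parameters:* For an adatom of mass $131$ amu with $\hbar\omega_{12}=2.5$ meV on gold, the expressions of [8] give $\lambda\approx5.4$ nm and $\Gamma_0^{12}\approx5\times10^9\ {\rm s}^{-1}$. The superradiant band of Eq. (19) then lies above about a gigahertz, well beyond ion trap frequencies.

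A ring of 24 such adatoms with $a=\lambda/12\approx4.5$ Å has $kR=2$, $j_0=4$ and $j_1=12$. Here $h_j\le1/j$, so $\gamma_{12}/\gamma_4\le\frac94(3!/11!)^2<10^{-13}$. The band $[\gamma_{j_1},\gamma_{j_0}]$ starts near $10^{-2}\,\Gamma_0^{12}$, or 10 MHz, and spans thirteen decades as $T\to0$. The superradiant mechanism would need patches of $10^{13}$ adatoms for the same range.

These figures describe an ideal ring. Our thermal bound reaches the megahertz range only when $\beta\omega_{12}$ is a few tens, and the noise is then very weak. We do not claim that this mechanism accounts for measured heating rates.

## 5. Concluding remarks and outlook

The equilibrium noise of collectively decaying anharmonic adatoms reduces to a one-body matrix problem, with controlled errors and without permutation symmetry. Collective decay never lowers the white noise, and for proportional exchange it raises it to at least order $N^2/\ln^2N$. It produces $1/f$ noise in two ways. Superradiant patches do so at every temperature, with a size distribution that follows from planar aggregation. Subradiant modes of one ring do so at low temperature, with no distribution and over an exponentially wider band.

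We have not proved a $1/f$ law for randomly placed adatoms with near-field exchange. Equations (14) and (16) reduce this question, in their respective frequency ranges, to the non-Hermitian random matrix $G$. Other open problems are the effect of weak disorder on the ring, the true size of its thermal cutoff, and the motion of adatoms between patches.

## References

[1] Turchette Q A *et al* 2000 *Phys. Rev. A* **61** 063418

[2] Brownnutt M, Kumph M, Rabl P and Blatt R 2015 *Rev. Mod. Phys.* **87** 1419

[3] Hite D A *et al* 2012 *Phys. Rev. Lett.* **109** 103001

[4] Safavi-Naini A, Rabl P, Weck P F and Sadeghpour H R 2011 *Phys. Rev. A* **84** 023412

[5] Ray K G, Rubenstein B M, Gu W and Lordi V 2019 *New J. Phys.* **21** 053043

[6] Dutta P and Horn P M 1981 *Rev. Mod. Phys.* **53** 497

[7] Foulon B, Ray K G, Kim C-E, Liu Y, Rubenstein B M and Lordi V 2021 arXiv:2107.01177

[8] Lloyd P N T, Walther V and Sadeghpour H R 2021 arXiv:2105.00559

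[9] Dicke R H 1954 *Phys. Rev.* **93** 99

[10] Latune C L, Sinayskiy I and Petruccione F 2019 *Phys. Rev. Research* **1** 033192

[11] Boneberg M, Lesanovsky I and Carollo F 2021 arXiv:2110.13191

[12] Carlen E A and Maas J 2017 *J. Funct. Anal.* **273** 1810

[13] Komorowski T, Landim C and Olla S 2012 *Fluctuations in Markov Processes* (Springer)

[14] Asenjo-Garcia A, Moreno-Cardoner M, Albrecht A, Kimble H J and Chang D E 2017 *Phys. Rev. X* **7** 031024

[15] Moreno-Cardoner M, Plankensteiner D, Ostermann L, Chang D E and Ritsch H 2019 arXiv:1901.10598

[16] Piovella N 2025 arXiv:2501.09550

[17] Brydges D C and Imbrie J Z 2003 *Ann. Math.* **158** 1019

[18] Spohn H 1977 *Lett. Math. Phys.* **2** 33

[19] Kenyon R and Winkler P 2007 arXiv:0709.2325

[20] Olver F W J *et al* (ed) 2010 *NIST Handbook of Mathematical Functions* (Cambridge University Press) ch 10
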